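\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\DD}{\mathbf D}
\newcommand{\Mel}{\mathfrak M}
\newcommand{\CL}{\mathcal L}
\newcommand{\CP}{\mathcal P}
\newcommand{\CI}{\mathcal I}
\newcommand{\CO}{\mathcal O}
\newcommand{\pH}{{}^{\mathrm p}\mathcal H}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}

\title[Integral Hodge classes on Fermat varieties]
{Integral Hodge classes on Fermat fourfolds are algebraic away from finitely many characters}
\author{Claude}
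\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a power of one fixed ideal of the form $(g^e-1)$ annihilates the defect of the integral Hodge conjecture on the Fermat fourfolds of all degrees. This reduces the conjecture for these fourfolds to the degrees that are a prime power times a divisor of~$e$. We also prove that, over the integers, the inductive structure of Fermat varieties does not generate the Hodge classes from any bounded dimension.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Principal results}\label{s.results}
We work over~$\C$, and cohomology is integral by default. For $m\ge1$ and even $n\ge0$, consider the \emph{Fermat variety}
\[
\Phi_m^n:=\{z_0^m+\dots+z_{n+1}^m=0\}\subset\PP^{n+1},
\]
with its hyperplane class~$h$ and the diagonal action of $G_m:=\mu_m^{n+2}/\mu_m$.

Degtyarev~\cite{Degtyarev} proved that the lines span a primitive sublattice of $H^2(\Phi^2_m)$; hence they generate the Picard group when $m$ is prime to~$6$. In higher dimension the search for integral generators meets a more basic question: is every integral Hodge class of $\Phi^n_m$ algebraic?

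Over~$\Q$ this has been studied since Ran~\cite{Ran}, Shioda~\cite{Shioda}, and Aoki~\cite{Aoki83,Aoki87}; see also \cite{Kang,MMRV}. An affirmative answer follows from the inductive structure~\cite{SK} and the recent preprint~\cite{OpenAI} on abelian varieties with complex multiplication. Over~$\Z$, the results of Degtyarev--Shimada~\cite{DS} and Aljovin--Movasati--Villaflor~\cite{AMV} concern the lattice spanned by linear subspaces. They settle finitely many cases by computer, among them $\Phi^4_4$ and $\Phi^4_5$. For general~$m$, linear subspaces do not suffice even rationally.

Our main theorem deals with the fourfolds $\Phi_m:=\Phi_m^4$, with no restriction on the degree or on the class.

\begin{theorem}[see \S\ref{proof.main}]\label{th.main}
There are absolute constants $e,r\ge1$ with the following property. For every $m\ge1$, every integral Hodge class $x\in H^4(\Phi_m)$, and all $g_1,\dots,g_r\in G_m$, the class
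\[
(g_1^e-1)\cdots(g_r^e-1)\,x
\]
is an integral combination of classes of algebraic surfaces.
\end{theorem}

Let $\DD_m$ be the group of integral Hodge classes in $H^4(\Phi_m)$ modulo the algebraic ones. The number of characters of~$G_m$ that carry Hodge classes grows at least like~$m^3$. The theorem says that $\DD_m$ is supported at the $e^5$ characters of order dividing~$e$. Consequently, the primes dividing~$m$ can be treated one at a time.

\begin{corollary}[see \S\ref{proof.cor}]\label{cor.main}
Let $p$ be a prime, write $m=p^am'$ with $p\nmid m'$, and put $m[p]:=p^a\gcd(m',e)$. Then the pull-back is an isomorphism
\[
\DD_{m[p]}\otimes\Z_{(p)}\cong\DD_m\otimes\Z_{(p)}.
\]
Thus, the integral Hodge conjecture in codimension~$2$ holds for all Fermat fourfolds if and only if it holds in the degrees $e'p^a$, where $e'\mid e$ and $p$ is prime. If $m$ is prime to~$e$, then $\DD_m\cong\bigoplus\DD_{p^a}$, the sum running over $p^a\,\|\,m$.
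\end{corollary}

This falls short of the integral Hodge conjecture for Fermat fourfolds: the groups $\DD_{e'p^a}$ are not determined here, and $e$ is not computed.

The second result explains why the classical approach cannot be expected to finish the problem in all dimensions. That approach builds cycles by induction on the dimension. Place $\Phi^n_m$ and $\Phi^{n'}_m$ in complementary coordinate subspaces. The lines connecting them lie in $\Phi_m^{n+n'+2}$ and define the \emph{join} $x*y$ of two middle cohomology classes. For a point $q\in\Phi^0_m$, the adjoint of $x\mapsto x*q$ is called a \emph{contraction}. Fix~$m$ and consider the smallest collection of subgroups of the groups $H^n(\Phi^n_m)$ that contains the classes $h^{n/2}$ and all integral Hodge classes for $n\le n_0$, and is closed under joins, contractions, $G_m$, and permutations of the coordinates. We say that its elements \emph{come from dimension at most~$n_0$}.

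If $m=2p$ with $p$ an odd prime, a nonzero multiple of every Hodge class comes from dimension at most~$2$. This is the classical proof of the rational Hodge conjecture in these degrees, cf.~\cite{Aoki83,Aoki87}. Over the integers no such bound exists.

\begin{theorem}[see \S\ref{proof.ind}]\label{th.ind}
For every $n_0$ there is an even~$n$ such that, for all sufficiently large primes~$p$, the variety $\Phi^n_{2p}$ has an integral Hodge class that does not come from dimension at most~$n_0$.
\end{theorem}

The classes in question are explicit, see~\eqref{eq.Verlinde}. Whether they are algebraic is left open.

\subsection{An outline of the proof}
In \S\ref{S.prelim} we show that all but finitely many Hodge characters lie on one-parameter families of a special kind. Such a family singles out a monomial function on the fourfold. In \S\ref{S.pencil} we prove that the Hodge classes of the family are, up to a controlled factor, classes of divisors on one fibre of this function. Following the strategy of~\cite{Degtyarev}, we separate rational generation from primitivity, and we read the latter in an Alexander module. Since the cycles are divisors on a threefold, the Kummer sequence is available. The families are put together in \S\ref{S.proof}. Theorem~\ref{th.ind} is proved in \S\ref{S.ind} by comparing $p$-adic valuations of periods.

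Over a field of characteristic zero, the link between identities for the $\Gamma$-function and sheaves on a torus is due to Loeser--Sabbah~\cite{LS} and Gabber--Loeser~\cite{GL}; Terasoma~\cite{Terasoma} related it to algebraic correspondences. What is added here is the integral statement, uniform in the degree. The rational Hodge conjecture for Fermat varieties is not used in the proofs.

\section{Preliminaries}\label{S.prelim}

\subsection{Prerequisites}\label{s.Mellin}
Let $k$ be a field and let $\CL$ be the local system on~$\C^*$ with fibre $k[t^{\pm1}]$ and monodromy~$t$. The \emph{Mellin transform} of a constructible complex~$\CP$ is $\Mel(\CP):=R\Gamma(\C^*,\CP\otimes\CL)$. We need the following facts, see~\cite{GL,LMW}.
\begin{enumerate}
\item If $\CP$ is perverse, $\Mel(\CP)$ is a module placed in degree~$0$. Its rank is the Euler characteristic of~$\CP$. Its fibre at $t=\tau\in k^*$ is $H^0(\C^*,\CP\otimes\CL_\tau)$, where $\CL_\tau:=\CL/(t-\tau)$.
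\item If this Euler characteristic vanishes, $\CP$ is a shifted local system, and its rank equals $\dim_k\Mel(\CP)$.
\end{enumerate}
Hence $\Mel$ is exact on perverse sheaves and kills none of them. In particular, a complex is perverse as soon as its Mellin transform is concentrated in degree~$0$.

There is a de Rham counterpart~\cite{LS}. A holonomic $\mathcal D$-module on~$\C^*$, with coordinate~$u$, is a module over $\C[s]$, $s:=-u\partial_u$, on which $u$ acts semilinearly with respect to $s\mapsto s+1$. Tensoring with $\C(s)$ is an exact functor to difference modules, and the dimension of the result is the Euler characteristic. A simple $\mathcal D$-module of Euler characteristic~$1$ is determined by its difference module. Indeed, it embeds into the latter, and any two nonzero $\C[s]$-submodules of a $\C(s)$-line have nonzero intersection.

Finally, let $\pi$ be a morphism from a smooth variety of dimension~$n$. Then the image of $\pH^0R\pi_!\Q[n]\to\pH^0R\pi_*\Q[n]$ underlies a pure Hodge module. It is therefore a semisimple perverse sheaf~\cite{Saito}.

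\subsection{The covering $\Phi_m\to\Phi_1$}\label{s.covering}
A character of~$G_m$ is a tuple $\chi=(\chi_0,\dots,\chi_{n+1})$ of $m$-th roots of unity with product~$1$. A tuple is \emph{resonant} if some $\chi_i=1$. For a non-resonant tuple of complex numbers of modulus~$1$, write $\chi_i=\exp(2\pi\sqrt{-1}\,\alpha_i)$, $0<\alpha_i<1$, and let $|\chi|:=\sum\alpha_i$.

According to~\cite{Shioda}, the primitive cohomology of $\Phi^n_m$ is the sum of one-dimensional eigenspaces~$H_\chi$, one for each non-resonant~$\chi$. The space~$H_\chi$ has type $(n/2,n/2)$ if and only if $|\chi|=n/2+1$. We call $\chi$ a \emph{Hodge character} if this holds for all its Galois conjugates. A rational class~$x$ is a Hodge class if and only if its components $x_\chi\in H_\chi$ vanish for all other non-resonant~$\chi$. These notions are invariant under $\chi\mapsto\chi^{-1}$, so the choice between an action and its inverse will not matter.

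From now until \S\ref{S.ind}, we let $n=4$. Put
\[
T:=(\C^*)^6/\C^*,\qquad U:=\{w_0+\dots+w_5=0\}\subset T.
\]
The group $\GG:=\pi_1(T)\cong\Z^5$ is generated by $t_0,\dots,t_5$ with $\prod t_i=1$, and we identify $G_m$ with $\GG/\GG^m$. The map $w_i=z_i^m$ makes the complement $U_m\subset\Phi_m$ of the coordinate hyperplanes a $G_m$-covering of~$U$.

The space~$U$ is the complement of six generic hyperplanes in~$\PP^4$. By Hattori's theorem~\cite{Hattori}, $T$ is obtained from~$U$, up to homotopy, by attaching a single $5$-cell. Hence, for every $\Z[\GG]$-module~$E$ we have, naturally in~$E$,
\begin{equation}\label{eq.Hattori}
H^5(T,U;E)=E,\qquad H^i(T,U;E)=0\quad\text{for $i\ne5$}.
\end{equation}
If $\chi\colon\GG\to\C^*$ is non-resonant, then $H^*(T;\chi)=0$, and $\chi$ has nontrivial monodromy about each of the six hyperplanes. Therefore, the maps
\begin{equation}\label{eq.nonres}
H^4_c(U;\chi)\to H^4(U;\chi)\to H^5(T,U;\chi)=\C
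\end{equation}
are isomorphisms. If $\chi$ factors through~$G_m$, these spaces are identified with~$H_\chi$.

Consider the equivariant homomorphism
\[
\rho\colon H^4(\Phi_m)\to H^4(U_m)=H^4(U;\Z[G_m])\to H^5(T,U;\Z[G_m])=\Z[G_m].
\]
It kills~$h^2$ and is injective on the rational primitive cohomology. The class~$h^2$ is indivisible, as $\Phi_m$ contains a plane. Hence the kernel of~$\rho$ is $\Z h^2$. Let $J_m\subset\Z[G_m]$ be the image of the algebraic classes; it is also the image of the group of algebraic $2$-cycles of~$U_m$. Then
\begin{equation}\label{eq.criterion}
x\in H^4(\Phi_m)\ \text{is algebraic if and only if}\ \rho(x)\in J_m.
\end{equation}
The \emph{spectrum} of an element $\varphi\in\Z[G_m]$ is the set of characters with $\chi(\varphi)\ne0$. If $x$ is a Hodge class, the spectrum of $\rho(x)$ consists of Hodge characters.

\subsection{Families of Hodge characters}\label{s.families}
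Let $\lambda\colon\GG\to\Z$ be an epimorphism, and put $\lambda_i:=\lambda(t_i)$, so that $\sum\lambda_i=0$. A \emph{$\lambda$-line} is a subset of $\Hom(\GG,\C^*)$ of the form $\{\chi\cdot\tau^\lambda\,|\,\tau\in\C^*\}$. Equivalently, it is the set of all extensions of a given character of $\ker\lambda$. We call it a \emph{Hodge line} if it contains a Hodge character and each of its points~$\chi$ satisfies
\begin{equation}\label{eq.balanced}
\sum_{i\colon\chi_i=1}\sgn\lambda_i=0.
\end{equation}
The Galois conjugates of a Hodge line are Hodge lines.

By Laurent's theorem~\cite{Laurent}, the Zariski closure of any set of torsion points of an algebraic torus is a finite union of torsion translates of subtori. Apply this to the set of Hodge characters of all degrees, and let $C_1,\dots,C_l$ be the irreducible components of its closure.

\begin{lemma}\label{lem.lines}
A $\lambda$-line that lies in some $C_j$ and contains a Hodge character is a Hodge line.
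\end{lemma}

\begin{proof}
The coset $C_j$ is defined over a cyclotomic field~$K$. It has countably many proper torsion subcosets, and the Hodge characters are dense in it. Hence there is a sequence of Hodge characters in~$C_j$ that eventually leaves each of these subcosets. Their Galois orbits over~$K$ are equidistributed in the unitary part of~$C_j$, cf.~\cite{Bilu}. Indeed, by Weyl's criterion it suffices to note that the mean of the $K$-conjugates of a root of unity tends to~$0$ as its order grows.

The function $|\chi|$ is locally constant on the non-resonant unitary characters, and it equals~$3$ on all these orbits. Thus $|\chi|=3$ at every non-resonant unitary point of~$C_j$. All resonant points of the given line are unitary, and the left-hand side of~\eqref{eq.balanced} is, up to sign, the jump of $|\chi|$ at such a point.
\end{proof}

\section{The Alexander module of a monomial pencil}\label{S.pencil}

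\subsection{The special fibre}\label{s.fibre}
Fix an epimorphism $\lambda\colon\GG\to\Z$, and let
\[
F_\lambda:=\prod_{\lambda_i\ne0}(t_i-1)\in\Z[\GG].
\]
This section is devoted to the following statement.

\begin{proposition}\label{prop.pencil}
There is an integer $d=d(\lambda)$ such that, for every~$m$ and every $\varphi\in\Z[G_m]$ whose spectrum lies in a union of Hodge $\lambda$-lines, one has $F_\lambda^d\varphi\in J_m$.
\end{proposition}

Split $\GG=\GG'\times\langle t\rangle$, where $\GG':=\ker\lambda$ and $\lambda(t)=1$, and put
\[
G':=\GG'/(\GG')^m,\qquad R:=\Z[G'][t^{\pm1}],\qquad\text{so that }\Z[G_m]=R/(t^m-1).
\]
Let $(T',U')\to(T,U)$ be the covering defined by the projection $\GG\to G'$. We denote by~$\pi$ both the monomial $\prod w_i^{\lambda_i}\colon T\to\C^*$ and its pull-back to~$T'$. Then $U_m$ is obtained from~$U'$ by extracting the $m$-th root of~$\pi$.

Let $c:=\prod_{\lambda_i\ne0}\lambda_i^{\lambda_i}$, and consider the fibres
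\[
T'_c:=\pi^{-1}(c)\subset T',\qquad Y:=T'_c\cap U'.
\]
The only possible critical point of $\pi$ on~$U$ is $[\lambda_0:\dots:\lambda_5]$. Hence $Y$ is a threefold, and the intersection $T'_c\cap U'$ is transversal away from a finite set. Let $Y^\circ\subset Y$ be the complement of this set. Removing finitely many points does not affect Borel--Moore homology in degree~$4$, so $H^4_Y(U')=H^2(Y^\circ)$ with any coefficients.

For a ring~$k$, put $\Xi_k:=H^5_{T'_c}(T',U';k)$. The sequence of the pair $(T',U')$ with supports in~$T'_c$ becomes
\begin{equation}\label{eq.Xi}
H^2(T'_c;k)\to H^2(Y^\circ;k)\to\Xi_k\to H^3(T'_c;k),
\end{equation}
where the first map is the restriction. For $k=\Q$, this is a sequence of mixed Hodge structures once the three cohomology groups are twisted by~$(-1)$.

The local system $\pi^*\CL$ is constant near~$T'_c$. Forgetting the supports and using~\eqref{eq.Hattori}, we get a homomorphism to the Alexander module of the pair,
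\begin{equation}\label{eq.gamma}
\Xi_k\otimes_kk[t^{\pm1}]\to H^5(T',U';\pi^*\CL)=R\otimes k.
\end{equation}
Combining it with the first Chern class and~\eqref{eq.Xi}, we obtain an $R$-linear map
\[
\gamma\colon\Pic Y^\circ\otimes\Z[t^{\pm1}]\to R.
\]
Let $I\subset R$ be its image. The covering $U_m\to U'$ is trivial over~$Y$, so a divisor $D\subset Y$ lifts to a $2$-cycle in~$U_m$. The class of an appropriate lift is $\gamma(D)\bmod(t^m-1)$. Therefore,
\begin{equation}\label{eq.IJ}
\text{the image of $I$ in $\Z[G_m]$ is contained in $J_m$.}
\end{equation}

\subsection{Primitivity}
For a field~$k$, let $\CP_k:=R\pi_*j_!k[5]$, where $j\colon T'\smallsetminus U'\to T'$ is the inclusion.

\begin{lemma}\label{lem.perverse}
For any field~$k$, the complex $\CP_k$ is perverse and \eqref{eq.gamma} is injective.
\end{lemma}

\begin{proof}
By the projection formula and~\eqref{eq.Hattori}, $\Mel(\CP_k)$ is the module $R\otimes k$ placed in degree~$0$. Hence $\CP_k$ is perverse, see \S\ref{s.Mellin}. If $i$ is the inclusion of the point~$c$, then $\Xi_k=H^0(i^!\CP_k)$, and $i_*\Xi_k$ is the maximal perverse subsheaf of~$\CP_k$ supported at~$c$. The map~\eqref{eq.gamma} is the Mellin transform of the inclusion of this subsheaf, and $\Mel$ is exact.
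\end{proof}

\begin{lemma}\label{lem.torus}
Let $p$ be a prime. If the restriction of $\beta\in H^2(T'_c;\F_p)$ to~$Y^\circ$ is the class of a divisor, then $\beta=0$.
\end{lemma}

\begin{proof}
Let $L:=\Hom(\GG',\Z)$. After a choice of base points, $T'_c$ and its image in~$T$ are both tori with character lattice~$L$, and the covering is $z\mapsto z^m$. Thus $\beta\in\bigwedge^2(L/pL)$. The threefold~$Y$ is given by $f(z^m)=0$, where $f=\sum c_iz^{a_i}$, $c_i\ne0$, and $a_i\in L$ is the class of the monomial $w_i/w_0$. The six points~$a_i$ generate~$L$ affinely, and $\sum\lambda_ia_i=0$ is, up to a factor, their only affine relation.

Call an edge of the Newton polytope of~$f$ \emph{simple} if it carries exactly two monomials of~$f$. Let $u\in L$ be a primitive vector parallel to a simple edge. We claim that $\beta\wedge u=0$. The interior of the normal cone of the edge contains a basis of the lattice~$u^\perp$. This gives monomial coordinates $z_1,z_2,z_3$, $y=z^u$ in which the equation of~$Y$, divided by a monomial, is regular on $\C^3\times\C^*$ and restricts to a binomial $c'+c''y^b$, $b>0$, on $\{z_1=z_2=z_3=0\}$. The roots of the binomial are simple. Hence the closure of~$Y$ contains, as an open subset, the graph of a holomorphic function $y(z_1,z_2,z_3)$ on a small polydisc~$\Delta^3$. Every algebraic divisor of~$Y^\circ$ extends to this polydisc, so its class vanishes on $(\Delta^*)^3\subset Y^\circ$. On the other hand, $H_1((\Delta^*)^3)$ maps isomorphically onto $u^\perp\subset H_1(T'_c)$. Thus $\beta$ vanishes on~$u^\perp$, which is the claim.

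For $\beta\ne0$, the solutions of $\beta\wedge u=0$ form a space of dimension at most~$2$. It remains to check that the simple edges span a subspace of $L/pL$ of dimension at least~$3$.

If $\pi=w_i/w_j$, then $a_i=a_j$. The polytope is a unimodular simplex of dimension $3$ or~$4$, according to whether the two monomials cancel, and all its edges are simple. Otherwise, the six points are distinct and, by the uniqueness of the affine relation, at most one of them is not a vertex. If all are vertices, all edges are simple; they form a connected graph and hence generate~$L$. If one is not a vertex, the polytope is a $4$-simplex with at most one edge that is not simple. The simple edges still connect its five vertices, so they generate a sublattice with cyclic quotient. In each case the dimension is at least~$3$.
\end{proof}

\begin{corollary}\label{cor.primitive}
The abelian group $R/I$ is torsion free.
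\end{corollary}

\begin{proof}
By the Kummer sequence, $\Pic Y^\circ\otimes\F_p$ embeds into $H^2(Y^\circ;\F_p)$. By \eqref{eq.Xi} and Lemma~\ref{lem.torus}, it embeds into $\Xi_{\F_p}$. By Lemma~\ref{lem.perverse}, the map $\gamma\otimes\F_p$ is injective. So, if $p\varphi=\gamma(D)$, then $D=pD'$ and, as $R$ is torsion free, $\varphi=\gamma(D')$.
\end{proof}

\subsection{Rational generation}
We have $R\otimes\C=\bigoplus_\psi\C[t^{\pm1}]$, where $\psi$ runs over the characters of~$G'$. Denote by $I_\psi$, $\Xi_\psi$, and~$\CP_\psi$ the corresponding summands of $I\otimes\C$, $\Xi_\C$, and~$\CP_\C$. Each~$\psi$ defines a $\lambda$-line $\{\psi_\tau\}$, parametrized by $\tau=\psi_\tau(t)$. Let $d$ be the absolute value of the Euler characteristic of a general fibre of $\pi\colon U\to\C^*$. This number depends on~$\lambda$ only, and it is the generic rank of each~$\CP_\psi$.

\begin{lemma}\label{lem.rational}
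If $\psi$ defines a Hodge line, then $\psi(F_\lambda)^d\in I_\psi$.
\end{lemma}

\begin{proof}
We proceed in three steps.

\emph{Step 1: a simple subsheaf of $\CP_\psi$.}
Regard $\psi$ as the local system~$\psi_1$ on~$U$. Since $\pi|_U$ is affine, $R\pi_!\psi[4]$ has perverse degrees ${\ge0}$ and $R\pi_*\psi[4]$ has perverse degrees ${\le0}$. Let $\CI$ be the image of
\[
\pH^0R\pi_!\psi[4]\to\pH^0R\pi_*\psi[4]\to\CP_\psi.
\]
It is semisimple by \S\ref{s.Mellin}, applied to~$U'$. Its Mellin transform is an ideal $(f)$ of $\Mel(\CP_\psi)=\C[t^{\pm1}]$.

The composition~\eqref{eq.nonres} for $\chi=\psi_\tau$ factors through $H^0(\C^*,\CI\otimes\CL_\tau)$. Hence $f(\tau)\ne0$ whenever $\psi_\tau$ is non-resonant. The line contains a non-resonant point, so its resonant points are exactly the roots of~$\psi(F_\lambda)$. In particular, $f\ne0$. A nonzero ideal is indecomposable, so $\CI$ is simple, of Euler characteristic~$1$.

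The quotient $\CP_\psi/\CI$ has Euler characteristic~$0$. By \S\ref{s.Mellin}, it is a shifted local system of rank $\dim\C[t^{\pm1}]/(f)$, and this rank is at most~$d$. It follows that
\begin{equation}\label{eq.f}
f\ \text{divides}\ \psi(F_\lambda)^d.
\end{equation}

\emph{Step 2: $\CI$ is the skyscraper sheaf at~$c$.}
For general~$\tau$, the total cohomology $H^*(U;\psi_\tau)$ has dimension~$1$. Hence all simple constituents of the perverse cohomology of $R\pi_*\psi$ other than~$\CI$ have Euler characteristic~$0$. The difference module of~$\CI$ is therefore the de Rham cohomology of~$U$ over~$\C(s)$, twisted by $w^{\alpha+s\lambda}$. Here $\alpha\in\Q^6$, $\sum\alpha_i=0$, is a vector of exponents of~$\psi$, and $\alpha_i\notin\Z$ whenever $\lambda_i=0$.

This cohomology is spanned by the classes
\[
\omega_\beta:=\operatorname{Res}_U\frac{w^\beta\,\Omega}{w_0+\dots+w_5},
\qquad\beta\in\alpha+s\lambda+\Z^6,\quad\sum\beta_i=1,
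\]
where $\Omega$ is an invariant volume form on~$T$. Integration by parts gives the contiguity relations of Dirichlet's integral,
\[
\beta_j\,\omega_{\beta+\epsilon_i}=\beta_i\,\omega_{\beta+\epsilon_j}\qquad\text{for }\sum\beta_i=0,
\]
where $\epsilon_i$ are the standard basis vectors. Thus the multiplication by~$\pi$ takes $\omega_\beta$ to $b(s)\,\omega_\beta$, where
\[
b(s):=\prod_i\frac{\Gamma(\beta_i+\lambda_i)}{\Gamma(\beta_i)}\in\C(s),\qquad b(\infty)=c.
\]
Let $\lambda_i>0$. Then the $i$-th factor is a polynomial with exactly one root in each class $s\bmod\Z$ satisfying $\alpha_i+s\lambda_i\in\Z$, and it has no other roots. For $\lambda_i<0$ the same is true of the reciprocal of the $i$-th factor. By~\eqref{eq.balanced}, the zeros and poles of~$b$ cancel modulo~$\Z$. Hence $b(s)=c\,g(s+1)/g(s)$ for some $g\in\C(s)$. Rescaling the generator, we get the difference module of the $\delta$-function at~$c$, and the claim follows from \S\ref{s.Mellin}.

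By Lemma~\ref{lem.perverse}, $\dim\Xi_\psi\le1$. We conclude that $\Xi_\psi$ is a line and that \eqref{eq.gamma} maps $\Xi_\psi\otimes\C[t^{\pm1}]$ onto~$(f)$.

\emph{Step 3: $\Xi_\psi$ is spanned by divisors.}
Let $\chi=\psi_\tau$ be a Hodge character. Pass to a finite covering of~$T'$, obtained by extracting a root of~$\pi$, on which $\chi$ becomes trivial. Lifting~$T'_c$ and forgetting the supports, we get a morphism of mixed Hodge structures from~$\Xi_\Q$ to the relative cohomology of this covering. Since $f(\tau)\ne0$, it induces an isomorphism $\Xi_\psi\to H^5(T,U;\chi)=H_\chi$. Hence $\Xi_\psi$ has type $(2,2)$.

The same holds for the conjugates of~$\psi$, so the corresponding rational summand of~$\Xi_\Q$ consists of Hodge classes. In~\eqref{eq.Xi} it maps to zero in $H^3(T'_c)(-1)$, which has weight~$8$. Hence it comes from $W_2H^2(Y^\circ;\Q)$, that is, from $H^2$ of a smooth projective compactification of~$Y^\circ$. Polarizable Hodge structures are semisimple, so it comes from Hodge classes there. By the Lefschetz theorem on $(1,1)$-classes, these are rational combinations of divisors. Thus $I_\psi=(f)$, and \eqref{eq.f} completes the proof.
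\end{proof}

\subsection{Proof of Proposition~\ref{prop.pencil}}
Lift $\varphi$ to $\tilde\varphi=\sum_{j=0}^{m-1}\varphi_jt^j\in R$, where $\varphi_j\in\Z[G']$. If $\psi$ does not define a Hodge line, the polynomial $\psi(\tilde\varphi)$ has degree less than~$m$ and vanishes at all $m$-th roots of unity, so it is zero. For the other~$\psi$, we have $\psi(F_\lambda^d\tilde\varphi)\in I_\psi$ by Lemma~\ref{lem.rational}. Hence $F_\lambda^d\tilde\varphi\in I\otimes\C$. By Corollary~\ref{cor.primitive}, this element lies in~$I$, and we conclude by~\eqref{eq.IJ}.\qed

\section{Proof of the main theorem}\label{S.proof}

\subsection{Proof of Theorem~\ref{th.main}}\label{proof.main}
Let $\mathfrak a\subset\Z[\GG]$ be the ideal of the elements that annihilate $\DD_m$ for all~$m$. For a prime ideal $\mathfrak p\supset\mathfrak a$, consider the subgroup
\[
K(\mathfrak p):=\{g\in\GG\,|\,g-1\in\mathfrak p\}.
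\]
We claim that it has finite index.

Otherwise, there is an epimorphism $\lambda\colon\GG\to\Z$ vanishing on $K(\mathfrak p)$. Then
\begin{equation}\label{eq.notin}
g-1\notin\mathfrak p\quad\text{whenever}\quad\lambda(g)\ne0.
\end{equation}
Let $K_j\subset\GG$ be the common kernel of the characters in the coset~$C_j$, see \S\ref{s.families}. If $\lambda(K_j)=0$, then $C_j$ is a union of $\lambda$-lines. For each of the other indices~$j$, pick $g_j\in K_j$ with $\lambda(g_j)\ne0$, and let $a:=\prod(g_j-1)$.

Let $x\in H^4(\Phi_m)$ be a Hodge class. The spectrum of $a\rho(x)$ consists of Hodge characters lying in those~$C_j$ for which $\lambda(K_j)=0$. By Lemma~\ref{lem.lines}, it lies in a union of Hodge $\lambda$-lines. By Proposition~\ref{prop.pencil} and~\eqref{eq.criterion}, the class $F_\lambda^dax$ is algebraic. The element $F_\lambda^da$ depends on neither $m$ nor~$x$, so it belongs to $\mathfrak a\subset\mathfrak p$. However, by~\eqref{eq.notin}, none of its factors is in~$\mathfrak p$. This contradiction proves the claim.

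The ring $\Z[\GG]$ is Noetherian, so there are finitely many minimal primes over~$\mathfrak a$. Choose~$e$ so that $\GG^e\subset K(\mathfrak p)$ for each of them. Then the ideal generated by all $g^e-1$, $g\in\GG$, lies in the radical of~$\mathfrak a$, and some power of it lies in~$\mathfrak a$.\qed

\subsection{Proof of Corollary~\ref{cor.main}}\label{proof.cor}
Let $K$ be the Galois group of the covering $\Phi_m\to\Phi_{m[p]}$. Its order is prime to~$p$, and its elements are $e$-th powers in~$G_m$. By Theorem~\ref{th.main}, they act unipotently on $\DD_m\otimes\Z_{(p)}$, and hence trivially. The pull-back and the push-forward preserve both Hodge classes and algebraic classes. Their two compositions are $|K|$ and $\sum_{g\in K}g$, and on the localized groups both equal the unit~$|K|$. This proves the isomorphism.

If $m$ is prime to~$e$ and $p\nmid m$, then $m[p]=1$ and $\DD_m\otimes\Z_{(p)}=0$. Thus $\DD_m$ is finite, each $\DD_{p^a}$ with $p^a\,\|\,m$ is a $p$-group, and the last statement follows.\qed

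\section{The inductive structure}\label{S.ind}

In this section, $m=2p$ with $p$ an odd prime, $n$ is any even integer, and $N:=n+2$. Let $\zeta:=\exp(2\pi\sqrt{-1}/p)$ and $\varpi:=\zeta-1$, and let $v$ be the $p$-adic valuation with $v(p)=1$. Then $v(\varpi)=1/(p-1)$, and $v$ is invariant under complex conjugation on~$\Q(\zeta)$.

\subsection{Characters and periods}\label{s.periods}
Write $\chi_i=\pm\zeta^{a_i}$, $a_i\in\F_p$. Call the index~$i$ \emph{even} if the sign is~$+$ and \emph{odd} otherwise, and let $N_+$ be the number of even indices. Attach to~$\chi$ the \emph{list} consisting of $a_i$ for each even index, and of $2a_i$ and~$-a_i$ for each odd one.

A non-resonant $\chi$ is a Hodge character if and only if its list, as a multiset, is invariant under $a\mapsto-a$, cf.~\cite{Aoki83}. Indeed, the sawtooth function satisfies $(\!(y+\frac12)\!)=(\!(2y)\!)-(\!(y)\!)$. Hence the Hodge condition says that the sum of $(\!(ka/p)\!)$ over the list vanishes for all $k\in\F_p^*$. It remains to use the non-vanishing of the Bernoulli numbers $B_{1,\psi}$ of odd Dirichlet characters.

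Let $n_a$ be the number of odd indices with $a_i=a$, and put
\[
\mu(\chi):=\frac12\sum_{a\in\F_p^*}|n_a-n_{-a}|.
\]
This is the number of odd indices with $a_i\ne0$ left after all opposite pairs are deleted. The function~$\mu$ is subadditive under concatenation of tuples, and it does not change when a pair of mutually inverse entries is appended.

The eigenspaces $H_\chi$ are defined over $\Q(\zeta)$. For a vector $y\in H_\chi$ defined over this field, put $\nu(y):=\frac12v(m\,y\cdot\bar y)$. Since $\dim H_\chi=1$, we have
\begin{equation}\label{eq.nu}
\nu(y_1+y_2)\ge\min_i\nu(y_i),\qquad
v(m\,y\cdot y')=\nu(y)+\nu(y')\quad\text{for }y'\in H_{\bar\chi}.
\end{equation}

By Pham's theorem~\cite{Pham}, in the form of \cite[Corollary~2.2]{Looijenga}, the primitive part of $H^n(\Phi^n_m)$ is generated over $\Z[G_m]$ by one class~$\sigma$, and
\[
\sum_g(\sigma\cdot g\sigma)g=\pm\prod_i(1-t_i),
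\]
where $t_i$ are the standard generators of~$G_m$. For $x\in H^n(\Phi^n_m)$, let $\varphi_x:=\sum_g(x\cdot g\sigma)g$. As $H^n(\Phi^n_m)$ is unimodular, every element of $\Z[G_m]$ with non-resonant spectrum is of the form~$\varphi_x$. Decomposing $x$ and~$\sigma$ into eigenvectors, we get
\[
x_\chi\cdot x_{\bar\chi}=\pm\frac{\chi(\varphi_x)\,\bar\chi(\varphi_x)}{m^{N-1}\prod_i(1-\chi_i)}.
\]
Hence $x$ is a Hodge class if and only if the spectrum of~$\varphi_x$ consists of Hodge characters, and
\begin{equation}\label{eq.period}
\nu(x_\chi)=v(\chi(\varphi_x))+1-\frac N2-\frac{N_+}{2(p-1)}.
\end{equation}

\subsection{Two lower bounds}

\begin{lemma}\label{lem.nonneg}
For every integral Hodge class~$x$ and every non-resonant~$\chi$, one has $\nu(x_\chi)\ge0$.
\end{lemma}

\begin{proof}
Fix the signs of the entries~$\chi_i$, and regard $\xi:=m\chi(\varphi_x)$ as a function of $(a_i)\in\F_p^N$, extended by zero off the hyperplane $\sum a_i=0$. It is the Fourier transform of an integer-valued function on~$\F_p^N$, and it vanishes when $a_i=0$ for an even index~$i$.

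Let $\CO$ be the ring of integers of~$\bar\Q_p$, and let $u(a):=(\zeta^a-1)/\varpi$, so that $u(a)\equiv a\bmod\varpi$. For an odd index~$i$, let $E_i$ be the module of $\CO$-valued functions on~$\F_p$ and put $l_i:=0$. For an even index, let $E_i$ be that of functions on~$\F_p^*$ and put $l_i:=1$. In both cases the powers $u^l$, $l_i\le l\le p-1$, form a basis of~$E_i$. The above properties of~$\xi$ give
\[
\xi\in\bigotimes_iV_i,\qquad V_i:=\bigoplus_{l=l_i}^{p-1}\CO\,\varpi^lu^l\subset E_i.
\]
For a unit $\kappa\in\CO$, let $D_i$ act on~$E_i$ as the multiplication by the function $\kappa^{m\alpha_i}$, with $\alpha_i$ as in \S\ref{s.covering}. Since $x$ is a Hodge class, $\sum\alpha_i$ is constant on the support of~$\xi$. Hence also $\xi\in\bigotimes D_iV_i$.

The basis $\{u^l\}$, ordered by increasing~$l$, defines a full flag in~$E_i$. We choose $\kappa$ so that, for each~$i$, this flag and its image under~$D_i$ are opposite modulo the maximal ideal. This is possible. Indeed, each determinant to be tested is a polynomial in~$\kappa$, and the values of $m\alpha_i$ are distinct integers. By the Laplace expansion, its leading coefficient is, up to a unit, a product of two Vandermonde determinants in distinct elements of~$\F_p$.

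Let $\{e_l\}$ be a basis of~$E_i$ adapted to both flags. Then
\[
V_i=\bigoplus_l\CO\,\varpi^le_l,\qquad D_iV_i=\bigoplus_l\CO\,\varpi^{p-1+l_i-l}e_l.
\]
Thus each coordinate of~$\xi$ in the product basis satisfies two lower bounds, whose mean is
\[
\sum_i\frac{p-1+l_i}{2(p-1)}=\frac N2+\frac{N_+}{2(p-1)}.
\]
All values of~$\xi$ have at least this valuation, and \eqref{eq.period} gives the statement.
\end{proof}

\begin{lemma}\label{lem.low}
For each $n_0$ there is a constant~$C$ such that, for all large~$p$, all integral Hodge classes in dimension $n\le n_0$ satisfy
$\nu(x_\chi)\ge\frac12\mu(\chi)-\frac{C}{p-1}$.
\end{lemma}

\begin{proof}
Fix the signs again. For an involution~$\iota$ of the positions of the list, let $W_\iota\subset\F_p^N$ be the subspace on which the positions paired by~$\iota$ carry opposite values; a fixed position must carry zero. These subspaces lie in the hyperplane $\sum a_i=0$ and cover the Hodge characters with the given signs. Their number is bounded by a constant~$k$ depending on~$n_0$ only.

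We claim that, for $p>2^N$,
\begin{equation}\label{eq.dim}
\mu\le N-2\dim W_\iota\quad\text{on }W_\iota.
\end{equation}
Form the graph whose vertices are the $N$ indices and whose edges are the pairs of positions exchanged by~$\iota$. Each connected component contributes at most~$1$ to $\dim W_\iota$. A component that does contribute has no fixed position, so it is either a path with two even ends or a cycle of odd vertices. Suppose that each edge of a cycle of length~$l$ pairs a position $2a_i$ with a position $-a_j$. Then $(2^l-1)a_i=0$, and the cycle contributes nothing. Otherwise some edge forces $a_i=-a_j$ for two distinct odd vertices. So each contributing component has two vertices that are not counted by~$\mu$, and \eqref{eq.dim} follows.

Now let $\chi$ be a Hodge character, given by a vector $a\in\F_p^N$, and let $\delta$ be the largest dimension of a subspace $W_\iota\ni a$. The restriction of $\chi\mapsto\chi(\varphi_x)$ to the characters with the given signs comes from an element $\varphi\in\Z[G_p]$. We multiply $\varphi$ by factors of two kinds.
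\begin{itemize}
\item For each $W_\iota\not\ni a$, multiply by $g-1$, where $g\in G_p$ is orthogonal to~$W_\iota$ but not to~$a$.
\item Choose $g_1,\dots,g_\delta\in G_p$ that jointly separate the points of each $W_\iota\ni a$, which is possible for $p>k$. Multiply by $\prod_i\sum_{l=0}^{p-1}\chi(g_i)^{-l}g_i^l$.
\end{itemize}
The valuation of the value at~$a$ grows by at most $\delta+k/(p-1)$, and the values at all other characters become zero. The only nonzero value of such an element of $\Z[\zeta][G_p]$ is divisible by $|G_p|=p^{N-1}$. Hence $v(\chi(\varphi_x))\ge N-1-\delta-k/(p-1)$. By \eqref{eq.period} and~\eqref{eq.dim}, the statement holds with $C=k+n_0/2+1$.
\end{proof}

\subsection{Joins and contractions}
Given $\theta\ge0$, call an integral class~$x$ \emph{$\theta$-divisible} if $\nu(x_\chi)\ge\frac12\theta\mu(\chi)$ for all non-resonant~$\chi$. By~\eqref{eq.nu}, such classes form a group. It contains $h^{n/2}$ and is invariant under~$G_m$ and the permutations.

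\begin{lemma}\label{lem.closed}
Joins and contractions preserve $\theta$-divisibility.
\end{lemma}

\begin{proof}
For primitive classes one has, cf.~\cite{Ran,Shioda},
\begin{equation}\label{eq.join}
(x*y)\cdot(x'*y')=-m(x\cdot x')(y\cdot y').
\end{equation}
To see this, blow up $\Phi^n_m$ and $\Phi^{n'}_m$ in $\Phi_m^{n+n'+2}$. The connecting lines sweep out a divisor which is a $\PP^1$-bundle over $\Phi^n_m\times\Phi^{n'}_m$. By adjunction, its normal bundle has degree~$-m$ on the fibres. The class defined by $x\times y$ on the blow-up restricts to zero on the exceptional divisors $\Phi^n_m\times\PP^{n'+1}$ and $\PP^{n+1}\times\Phi^{n'}_m$, because $y$ and~$x$ are primitive. Hence it is the pull-back of $x*y$, and \eqref{eq.join} follows.

By equivariance, the only non-resonant components of a join are the classes $x_\chi*y_\psi\in H_{(\chi,\psi)}$. By~\eqref{eq.join}, we have $\nu(x_\chi*y_\psi)=\nu(x_\chi)+\nu(y_\psi)$. Since $\mu$ is subadditive, this settles the case of joins.

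Let $q^\dagger$ be the contraction defined by a point~$q$. Then $(q^\dagger z)_\chi=\sum_\psi q^\dagger z_{(\chi,\psi)}$, where $\psi\ne1$ runs over the pairs of mutually inverse roots of unity, and $\mu(\chi,\psi)=\mu(\chi)$. We have $q_\psi\cdot q_{\bar\psi}=1/m$, so $\nu(q_{\bar\psi})=0$. For $0\ne y\in H_{\bar\chi}$, apply~\eqref{eq.nu} to both sides of
\[
(q^\dagger z_{(\chi,\psi)})\cdot y=z_{(\chi,\psi)}\cdot(y*q_{\bar\psi}).
\]
This gives $\nu(q^\dagger z_{(\chi,\psi)})=\nu(z_{(\chi,\psi)})$, which settles the case of contractions.
\end{proof}

\subsection{Proof of Theorem~\ref{th.ind}}\label{proof.ind}
Let $C$ be as in Lemma~\ref{lem.low}, and put $\theta:=1-2C/(p-1)$, which is positive for large~$p$. All integral Hodge classes in dimension at most~$n_0$ are $\theta$-divisible: use Lemma~\ref{lem.nonneg} if $\mu(\chi)=0$ and Lemma~\ref{lem.low} if $\mu(\chi)\ge1$. By Lemma~\ref{lem.closed}, so are all classes that come from dimension at most~$n_0$. We construct an integral Hodge class that is not.

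Fix an even integer $j>2C+1$, let $N:=3j$, and assume that $p>2j$. For $S=(s_1,\dots,s_j)$ and $k\in\Z^j$, put $A_k(S):=\det(s_a^{k_b})$. Let $\Delta:=A_{(0,1,\dots,j-1)}$ be the Vandermonde determinant, and let $f(s):=(s^p-1)/(s-1)$. Define a function on $(\Z/2p)^{3j}$ by
\begin{equation}\label{eq.Verlinde}
\varphi(k,k',k''):=(-1)^{k_1+\dots+k_j}\sum_S
\frac{A_k(S)\,A_{k'}(S)\,A_{-2k''}(S)}{\Delta(S)\prod_{s\in S}f'(s)},
\end{equation}
where $S$ runs over the $j$-element sets of roots of~$f$. The summands do not depend on the ordering of~$S$. The sum is modelled on Verlinde's formula for fusion coefficients~\cite{Verlinde}.

The values of~$\varphi$ are integers. Indeed, the antisymmetric Laurent polynomial $A_kA_{k'}A_{-2k''}/\Delta^2$ is an integral combination of alternants~$A_l$. By the Cauchy--Binet formula,
\[
\sum_S\frac{\Delta(S)A_l(S)}{\prod_{s\in S}f'(s)}
=\det\Bigl(\sum_{f(s)=0}\frac{s^{a-1+l_b}}{f'(s)}\Bigr)_{a,b},
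\]
and the entries of this matrix are integers, as $f$ is monic and $s^p=1$.

Since $j$ is even, $\varphi$ does not change when $1$ is added to all $3j$ arguments. Thus it is an element of $\Z[G_m]$. Expanding the determinants, we see that its spectrum consists of the tuples $(-S,S',S''^{-2})$, where $S,S',S''$ are three orderings of one set of roots of~$f$. These tuples are non-resonant, and each root~$\zeta^a$ contributes $2a,-a,a,-2a$ to the list. Hence they are Hodge characters, and $\varphi=\varphi_x$ for an integral Hodge class $x\in H^{3j-2}(\Phi^{3j-2}_{2p})$.

The value of~$\varphi$ at each of these characters has the form $\pm|G_m|/(\Delta(S)\prod f'(s))$. Since $v(f'(s))=1-1/(p-1)$, its valuation is
\[
3j-1-\frac{j(j-1)}{2(p-1)}-j+\frac{j}{p-1}.
\]
Let $\chi$ correspond to the set $\{\zeta,\zeta^2,\dots,\zeta^j\}$. Then $\mu(\chi)=j$ and $N_+=2j$, and \eqref{eq.period} yields
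\[
\nu(x_\chi)=\frac j2\Bigl(1-\frac{j-1}{p-1}\Bigr)<\frac12\theta\mu(\chi).
\]
So $x$ is not $\theta$-divisible, and the theorem holds with $n=3j-2$.\qed

\begin{thebibliography}{99}

\bibitem{AMV}
E.~Aljovin, H.~Movasati, and R.~Villaflor Loyola, \emph{Integral Hodge conjecture for Fermat varieties}, arXiv:1711.02628.

\bibitem{Aoki83}
N.~Aoki, \emph{On some arithmetic problems related to the Hodge cycles on the Fermat varieties}, Math. Ann. \textbf{266} (1983), 23--54.

\bibitem{Aoki87}
N.~Aoki, \emph{Some new algebraic cycles on Fermat varieties}, J. Math. Soc. Japan \textbf{39} (1987), 385--396.

\bibitem{Bilu}
Yu.~Bilu, \emph{Limit distribution of small points on algebraic tori}, Duke Math. J. \textbf{89} (1997), 465--476.

\bibitem{Degtyarev}
A.~Degtyarev, \emph{Lines generate the Picard groups of certain Fermat surfaces}, J. Number Theory \textbf{147} (2015), 454--477.

\bibitem{DS}
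A.~Degtyarev and I.~Shimada, \emph{On the topology of projective subspaces in complex Fermat varieties}, J. Math. Soc. Japan \textbf{68} (2016), 975--996.

\bibitem{GL}
O.~Gabber and F.~Loeser, \emph{Faisceaux pervers $\ell$-adiques sur un tore}, Duke Math. J. \textbf{83} (1996), 501--606.

\bibitem{Hattori}
A.~Hattori, \emph{Topology of $\C^n$ minus a finite number of affine hyperplanes in general position}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{22} (1975), 205--219.

\bibitem{Kang}
S.-J. Kang, \emph{Refined motivic dimension of some Fermat varieties}, Bull. Aust. Math. Soc. \textbf{93} (2016), 223--230.

\bibitem{Laurent}
M.~Laurent, \emph{\'Equations diophantiennes exponentielles}, Invent. Math. \textbf{78} (1984), 299--327.

\bibitem{LMW}
Y.~Liu, L.~Maxim, and B.~Wang, \emph{Mellin transformation, propagation, and abelian duality spaces}, arXiv:1709.02870.

\bibitem{LS}
F.~Loeser and C.~Sabbah, \emph{\'Equations aux diff\'erences finies et d\'eterminants d'int\'egrales de fonctions multiformes}, Comment. Math. Helv. \textbf{66} (1991), 458--503.

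\bibitem{Looijenga}
E.~Looijenga, \emph{Fermat varieties and the periods of some hypersurfaces}, arXiv:1005.1733.

\bibitem{MMRV}
M.~Miranda, H.~Movasati, L.~Rufino, and R.~Villaflor, \emph{Lengths of Hodge characters in Fermat varieties}, arXiv:2609.27301.

\bibitem{OpenAI}
OpenAI, \emph{The rational Hodge conjecture for CM abelian varieties}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{Pham}
F.~Pham, \emph{Formules de Picard--Lefschetz g\'en\'eralis\'ees et ramification des int\'egrales}, Bull. Soc. Math. France \textbf{93} (1965), 333--367.

\bibitem{Ran}
Z.~Ran, \emph{Cycles on Fermat hypersurfaces}, Compositio Math. \textbf{42} (1980/81), 121--142.

\bibitem{Saito}
M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 221--333.

\bibitem{Shioda}
T.~Shioda, \emph{The Hodge conjecture for Fermat varieties}, Math. Ann. \textbf{245} (1979), 175--184.

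\bibitem{SK}
T.~Shioda and T.~Katsura, \emph{On Fermat varieties}, T\^ohoku Math. J. \textbf{31} (1979), 97--115.

\bibitem{Terasoma}
T.~Terasoma, \emph{Hodge and Tate conjectures for hypergeometric sheaves}, arXiv:alg-geom/9705023.

\bibitem{Verlinde}
E.~Verlinde, \emph{Fusion rules and modular transformations in 2D conformal field theory}, Nuclear Phys. B \textbf{300} (1988), 360--376.

\end{thebibliography}

\end{document}
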